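\documentclass[11pt,letterpaper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{abctheorem}{Theorem}
\renewcommand{\theabctheorem}{\Alph{abctheorem}}

\DeclareMathOperator{\E}{E}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\biggabs}[1]{\bigg\lvert#1\bigg\rvert}

\begin{document}

\title[The correlation measures of random sequences]{The correlation measures of random sequences: a short proof of strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 11K45; Secondary 60C05, 60F15}

\begin{abstract}
Schmidt proved that the correlation measure of order $r$ of a random binary sequence of length $n$ is almost surely asymptotic to $\sqrt{2n\log\binom{n}{r-1}}$. We give a short proof of this theorem. The lower bound, which is the difficult half, comes from the second moment of a sum of Riesz products. A one-line factorisation shows that these products are almost uncorrelated, and this replaces the counting of high moments in the original argument. The proof also gives convergence in probability when $r$ grows with $n$, subject to $r\le n^{1/4}$.
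\end{abstract}

\maketitle


\section{Introduction and main results}

Let $A_n=(a_1,\dots,a_n)$ be a sequence with entries in $\{-1,1\}$ and let $2\le r\le n$. As a test of pseudorandomness, Mauduit and S\'ark\"ozy~\cite{Mauduit1997} defined the \emph{correlation measure of order $r$} by
\[
C_r(A_n)=\max_{0\le u_1<\cdots<u_r<n}\;\max_{1\le m\le n-u_r}\biggabs{\sum_{j=1}^ma_{j+u_1}\cdots a_{j+u_r}}.
\]
Throughout this paper, $a_1,a_2,\dots$ are independent \emph{uniform signs}, that is, each equals $1$ or $-1$ with probability $1/2$, and $A_n$ consists of the first $n$ of them. Logarithms are natural, and we abbreviate
\[
\vartheta_r(n)=\sqrt{2n\log\tbinom{n}{r-1}}.
\]

The typical size of $C_r(A_n)$ was first examined by Cassaigne, Mauduit, and S\'ark\"ozy~\cite{Cassaigne2002}. Alon, Kohayakawa, Mauduit, Moreira, and R\"odl~\cite{Alon2007} found its order of magnitude and asked whether it has a limiting distribution after normalisation~\cite[Problem~33]{Alon2007}. Schmidt answered their question as follows.

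\begin{abctheorem}[{\cite[Theorem~1.1]{Schmidt2017}}]
\label{thm:main}
For every fixed integer $r\ge 2$,
\[
\lim_{n\to\infty}\frac{C_r(A_n)}{\vartheta_r(n)}=1\quad\text{almost surely}.
\]
\end{abctheorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. We obtain it from two tail estimates.

\begin{theorem}
\label{thm:upper}
For all $\e>0$ and all integers $n$ and $r$ with $2\le r\le n$,
\[
\Pr\big[C_r(A_n)\ge(1+\e)\,\vartheta_r(n)\big]\le 8\tbinom{n}{r-1}^{-2\e}\le 8n^{-2\e}.
\]
\end{theorem}

\begin{theorem}
\label{thm:lower}
Let $0<\e\le 1/2$. If $n$ is sufficiently large in terms of $\e$, then, for every integer $r$ with $2\le r\le n^{1/4}$,
\[
\Pr\big[C_r(A_n)<(1-\e)^3\,\vartheta_r(n)\big]\le n^{-\e^2/5}.
\]
\end{theorem}

These estimates also show that $C_r(A_n)/\vartheta_r(n)\to1$ in probability for every choice of $r=r(n)$ with $2\le r\le n^{1/4}$. The lower bound in~\cite{Schmidt2017} is proved for fixed $r$.

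Most of the work in~\cite{Schmidt2017} goes into that lower bound. Extending his treatment of the peak sidelobe level~\cite{Schmidt2014} (see also Alon, Litsyn, and Shpunt~\cite{Alon2010}), Schmidt estimates the tail of one correlation sum by normal approximation. He bounds the joint tail of two sums through moments of order about $\log n$, which requires a careful count of tuples with repeated entries. Inclusion-exclusion and the bounded differences inequality then give the asymptotics of $\E[C_r(A_n)]$. For the peak sidelobe level, which involves complete sums with $r=2$, Kasugai~\cite[Theorem~1.6]{Kasugai2026} has recently obtained a Gumbel limit law using high-dimensional Gaussian approximation for quadratic forms.

We follow~\cite{Schmidt2017} in using a union bound over random walks for the upper estimate, and in looking only at short shifts for the lower estimate. However, we attach to each correlation sum a Riesz product, which is the density of a measure under which that sum is typically large. Biasing a measure in this way goes back to Cram\'er, and taking a truncated second moment of an average of such densities is a standard technique in hypothesis testing (see Wu and Xu~\cite[Section~3.1]{Wu2018} for the second moment method in that setting). Our contribution is to apply it here by means of Lemma~\ref{lem:pair}, which handles all the dependence between two correlation sums in a few lines, with a bound that does not involve~$r$. We need no moment counting, no normal approximation, and no concentration inequality for $C_r(A_n)$. Apart from the Cauchy--Schwarz inequality and the Borel--Cantelli Lemma, we quote only the textbook inequalities of Doob and Hoeffding.

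Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:as}.


\section{Typical upper bound}
\label{sec:upper}

It will be important to label each product in a correlation sum by its \emph{last} index. For a nonempty finite set $U$ of positive integers, put
\[
X^U_j=a_j\prod_{u\in U}a_{j-u}\quad\text{for $j>\max U$}.
\]
The substitution $U=\{u_r-u_1,\dots,u_r-u_{r-1}\}$, $s=u_r+1$, $t=u_r+m$ turns the definition of the correlation measure into
\begin{equation}
C_r(A_n)=\max_{\substack{U\subseteq\{1,\dots,n-1\}\\ \abs{U}=r-1}}\;\max_{\max U<s\le t\le n}\biggabs{\sum_{j=s}^tX^U_j}.   \label{eqn:C}
\end{equation}
The following fact is well known (see~\cite{Mercer2006} and~\cite{Schmidt2017}).

\begin{lemma}
\label{lem:indep}
For fixed $U$, the variables $X_j^U$ with $j>\max U$ are independent uniform signs.
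\end{lemma}
\begin{proof}
Given $a_1,\dots,a_{j-1}$, the earlier variables $X^U_i$ are determined, while $X^U_j$ is a known sign times $a_j$, and so is uniform.
\end{proof}

We recall Doob's inequalities~\cite[Section~4.4]{Durrett2019}: a nonnegative submartingale $Y_0,\dots,Y_n$ satisfies
\begin{equation}
\Pr\big[\max_tY_t\ge y\big]\le\frac{\E[Y_n]}{y}\quad\text{for $y>0$},\qquad \E\big[\max_tY_t^2\big]\le4\E[Y_n^2].   \label{eqn:doob}
\end{equation}
Combined with the time reversal familiar from queueing theory, they give the next lemma. It takes the place of the dyadic decomposition of Aistleitner~\cite{Aistleitner2013} that is used in~\cite{Schmidt2017}.

\begin{lemma}
\label{lem:range}
Let $T_0=0,T_1,\dots,T_n$ be the partial sums of $n$ independent uniform signs. Then, for $\lambda>0$,
\[
\Pr\Big[\max_{0\le s\le t\le n}\abs{T_t-T_s}\ge\lambda\Big]\le 8e^{-\lambda^2/(2n)}.
\]
\end{lemma}
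\begin{proof}
Put $\theta=\lambda/n$ and $Y_t=\max_{0\le s\le t}e^{\theta(T_t-T_s)}$. This is a submartingale, because $Y_t\ge Y_{t-1}e^{\theta(T_t-T_{t-1})}$ and $\cosh\theta\ge1$. Reversing the order of the steps shows that $Y_n$ is distributed as $\max_te^{\theta T_t}$. Hence the second inequality in~\eqref{eqn:doob}, applied to the submartingale $e^{\theta T_t/2}$, gives
\[
\E[Y_n]\le4(\cosh\theta)^n\le4e^{n\theta^2/2}.
\]
By the first inequality in~\eqref{eqn:doob}, the probability that $T_t-T_s\ge\lambda$ for some $s\le t$ is at most $4e^{n\theta^2/2-\theta\lambda}=4e^{-\lambda^2/(2n)}$. By symmetry, the same bound holds for $T_s-T_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $B=\binom{n}{r-1}$, so that $B\ge n$. At most $B$ sets $U$ occur in~\eqref{eqn:C}. For each of them, Lemmas~\ref{lem:indep} and~\ref{lem:range} show that the inner maximum reaches $(1+\e)\vartheta_r(n)$ with probability at most $8B^{-(1+\e)^2}\le 8B^{-1-2\e}$. Now sum over $U$.
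\end{proof}


\section{Typical lower bound}
\label{sec:lower}

Let $h$ and $n$ be integers with $1\le h<n$, and let $0\le\tau<1$. For a nonempty subset $U$ of $\{1,\dots,h\}$, define a correlation sum and its Riesz product by
\[
S_U=\sum_{j=h+1}^nX^U_j\qquad\text{and}\qquad P_U=\prod_{j=h+1}^n\big(1+\tau X^U_j\big).
\]
By Lemma~\ref{lem:indep}, we have $\E[P_U]=1$, and under the probability measure with density $P_U$ the terms of $S_U$ are independent and take the values $\pm1$ with probabilities $(1\pm\tau)/2$. The next lemma is the key to the proof.

\begin{lemma}
\label{lem:pair}
If $U$ and $V$ are distinct nonempty subsets of $\{1,\dots,h\}$, then
\[
\E[P_UP_V]\le e^{2n\tau^3}.
\]
\end{lemma}
\begin{proof}
For $x,y\in\{-1,1\}$, we have $x+y=0$ unless $xy=1$, and therefore
\[
(1+\tau x)(1+\tau y)=\Big(1+\frac{\tau(x+y)}{1+\tau^2}\Big)\big(1+\tau^2xy\big).
\]
We apply this with $x=X^U_j$ and $y=X^V_j$ for $h<j\le n$. Let $d$ be the smallest element of the symmetric difference $U\triangle V$. Then
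\[
\frac{\tau(X^U_j+X^V_j)}{1+\tau^2}=\alpha_ja_j
\qquad\text{and}\qquad
\tau^2X^U_jX^V_j=\tau^2\prod_{u\in U\triangle V}a_{j-u}=\beta_{j-d}\,a_{j-d},
\]
where $\alpha_i$ and $\beta_i$ are functions of $a_1,\dots,a_{i-1}$ with $\abs{\alpha_i}\le2\tau/(1+\tau^2)\le 1$ and $\abs{\beta_i}\le\tau^2$. Set $\alpha_i=0$ or $\beta_i=0$ wherever this has not been defined. Regrouping the factors gives
\[
P_UP_V=\prod_{i=1}^n(1+\alpha_ia_i)(1+\beta_ia_i).
\]
The $i$-th term of this product is nonnegative and depends only on $a_1,\dots,a_i$. Its average over $a_i$ is $1+\alpha_i\beta_i\le1+2\tau^3$. Averaging over $a_n,a_{n-1},\dots,a_1$ in turn, we obtain $\E[P_UP_V]\le(1+2\tau^3)^n\le e^{2n\tau^3}$.
\end{proof}

We also need Hoeffding's inequality~\cite[Theorem~2]{Hoeffding1963}: if $S$ is a sum of $m$ independent random variables with values in $[-1,1]$, then
\begin{equation}
\Pr\big[\abs{S-\E[S]}\ge\lambda\big]\le2e^{-\lambda^2/(2m)}\quad\text{for $\lambda>0$}.   \label{eqn:hoeffding}
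\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
h=\lfloor\e n\rfloor,\qquad m=n-h,\qquad M=\binom{h}{r-1},\qquad \tau=(1-\e)\sqrt{\frac{2\log M}{m}}.
\]
We take $n$ large in terms of $\e$; all estimates below are uniform in $2\le r\le n^{1/4}$. Since $h\le M\le n^r$ and $m\ge n/2$, we have
\begin{equation}
n\tau^3\le 8n^{-1/8}(\log n)^{3/2},   \label{eqn:tau}
\end{equation}
and in particular $\tau<1$. Let $U$ range over the $M$ subsets of $\{1,\dots,h\}$ of size $r-1$, let $G_U$ be the event that $\abs{S_U-\tau m}\le\e\tau m$, and define
\[
Z=\frac1M\sum_UP_U\one_{G_U}.
\]
We show that $Z>0$ with high probability by computing two moments.

{\itshape The first moment.} Under the measure with density $P_U$, the sum $S_U$ has $m$ independent terms of mean $\tau$. Thus~\eqref{eqn:hoeffding} gives $\E[P_U\one_{G_U}]\ge1-2e^{-\e^2\tau^2m/2}$. As $\tau^2m/2=(1-\e)^2\log M\ge\frac14\log M$, we obtain
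\begin{equation}
\E[Z]\ge1-2M^{-\e^2/4}.   \label{eqn:first}
\end{equation}

{\itshape The second moment.} We have $\log(1+y)\le y-y^2/2+y^3/3$ for $y>-1$. Hence, on the event $G_U$,
\begin{align*}
\log P_U&\le\tau S_U-\tfrac12m\tau^2+n\tau^3\\
&\le(1+2\e)(1-\e)^2\log M+n\tau^3\\
&\le(1-\e^2)\log M+n\tau^3.
\end{align*}
Since $\E[P_U]=1$, it follows that $\E[P_U^2\one_{G_U}]\le M^{1-\e^2}e^{n\tau^3}$. This bounds the $M$ diagonal terms in the expansion of $\E[Z^2]$. In the other terms we drop the indicators and use Lemma~\ref{lem:pair}. The result is
\begin{equation}
\E[Z^2]\le e^{2n\tau^3}\big(1+M^{-\e^2}\big).   \label{eqn:second}
\end{equation}

By the Cauchy--Schwarz inequality,~\eqref{eqn:first}, and~\eqref{eqn:second},
\[
\Pr[Z>0]\ge\frac{(\E[Z])^2}{\E[Z^2]}\ge1-5M^{-\e^2/4}-2n\tau^3\ge1-n^{-\e^2/5},
\]
where the last step uses $M\ge\lfloor\e n\rfloor$ and~\eqref{eqn:tau}. If $Z>0$, then some $G_U$ occurs, and so~\eqref{eqn:C} gives
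\[
C_r(A_n)\ge S_U\ge(1-\e)\tau m=(1-\e)^2\sqrt{2m\log M}.
\]
The right hand side is at least $(1-\e)^3\vartheta_r(n)$. Indeed, $m\ge(1-\e)n$, and with $k=r-1\le n^{1/4}$ the bounds $\binom hk\ge(h/k)^k$ and $\binom nk\le(en/k)^k$ give
\[
\frac{\log M}{\log\binom nk}\ge1-\frac{\log(en/h)}{\log(en/k)}\ge1-\e.\qedhere
\]
\end{proof}


\section{Almost sure convergence}
\label{sec:as}

Since both failure probabilities decay like a power of $n$, it suffices to pass to a geometric subsequence and use monotonicity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\ge2$ and $0<\e\le1/2$, and put $n_k=\lfloor(1+\e)^k\rfloor$. The bounds in Theorems~\ref{thm:upper} and~\ref{thm:lower} are summable along $n_k$. By the Borel--Cantelli Lemma, almost surely,
\[
(1-\e)^3\,\vartheta_r(n_k)\le C_r(A_{n_k})\le(1+\e)\,\vartheta_r(n_k)
\]
for all large $k$. Both $C_r(A_n)$ and $\vartheta_r(n)$ are nondecreasing in $n$. Hence, for such $k$ and for $n_k\le n\le n_{k+1}$,
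\[
(1-\e)^3\,\frac{\vartheta_r(n_k)}{\vartheta_r(n_{k+1})}\le\frac{C_r(A_n)}{\vartheta_r(n)}\le(1+\e)\,\frac{\vartheta_r(n_{k+1})}{\vartheta_r(n_k)}.
\]
Since $\vartheta_r(n)\sim\sqrt{2(r-1)n\log n}$, the ratio $\vartheta_r(n_{k+1})/\vartheta_r(n_k)$ tends to $\sqrt{1+\e}$. Therefore, almost surely, every limit point of $C_r(A_n)/\vartheta_r(n)$ lies between $(1-\e)^3(1+\e)^{-1/2}$ and $(1+\e)^{3/2}$. Letting $\e$ run through $1/2,1/3,\dots$ proves the theorem.
\end{proof}


\begin{thebibliography}{10}

\bibitem{Aistleitner2013}
C.~Aistleitner, \emph{On the limit distribution of the well-distribution measure of random binary sequences}, J. Th\'eor. Nombres Bordeaux \textbf{25} (2013), no.~2, 245--259.

\bibitem{Alon2007}
N.~Alon, Y.~Kohayakawa, C.~Mauduit, C.~G. Moreira, and V.~R\"odl, \emph{Measures of pseudorandomness for finite sequences: typical values}, Proc. London Math. Soc. \textbf{95} (2007), no.~3, 778--812.

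\bibitem{Alon2010}
N.~Alon, S.~Litsyn, and A.~Shpunt, \emph{Typical peak sidelobe level of binary sequences}, IEEE Trans. Inf. Theory \textbf{56} (2010), no.~1, 545--554.

\bibitem{Cassaigne2002}
J.~Cassaigne, C.~Mauduit, and A.~S\'ark\"ozy, \emph{On finite pseudorandom binary sequences VII: The measures of pseudorandomness}, Acta Arith. \textbf{103} (2002), no.~2, 97--118.

\bibitem{Durrett2019}
R.~Durrett, \emph{Probability: theory and examples}, 5th ed., Cambridge Univ. Press, Cambridge, 2019.

\bibitem{Hoeffding1963}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Kasugai2026}
Y.~Kasugai, \emph{A square-root bound for the peak sidelobe level of binary sequences}, arXiv:2612.28471 (2026).

\bibitem{Mauduit1997}
C.~Mauduit and A.~S\'ark\"ozy, \emph{On finite pseudorandom binary sequences I: Measure of pseudorandomness, the Legendre symbol}, Acta Arith. \textbf{82} (1997), no.~4, 365--377.

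\bibitem{Mercer2006}
I.~D. Mercer, \emph{Autocorrelations of random binary sequences}, Combin. Probab. Comput. \textbf{15} (2006), no.~5, 663--671.

\bibitem{Schmidt2014}
K.-U. Schmidt, \emph{The peak sidelobe level of random binary sequences}, Bull. London Math. Soc. \textbf{46} (2014), no.~3, 643--652.

\bibitem{Schmidt2017}
K.-U. Schmidt, \emph{The correlation measures of finite sequences: limiting distributions and minimum values}, Trans. Amer. Math. Soc. \textbf{369} (2017), no.~1, 429--446; arXiv:1404.0172.

\bibitem{Wu2018}
Y.~Wu and J.~Xu, \emph{Statistical problems with planted structures: information-theoretical and computational limits}, arXiv:1806.00118 (2018).

\end{thebibliography}

\end{document}
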